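\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\wh{\widehat}

\begin{document}

\title[Uniqueness for fast decaying Fourier transform]{A short proof of quantitative uniqueness for $L^2$ functions with fast decaying Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under a convexity assumption, Jaye and Mitkovski characterized the rates of Fourier decay for which the Paneah-Logvinenko-Sereda inequality holds on relatively dense sets. We give a short, self-contained proof of their theorem from Lagrange interpolation and Plancherel's identity. The proof treats all dimensions at once, gives an explicit constant, and shows that the convexity assumption can be dropped.
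\end{abstract}

\maketitle

\section{Introduction}

We write $m_d$ for Lebesgue measure on $\R^d$, and normalize the Fourier transform by $\wh f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}\,dm_d(x)$. This paper gives an elementary proof of the uniqueness theorem of Jaye and Mitkovski \cite[Theorem 1.3]{JM}. It rests on two observations:
\begin{enumerate}
\item if $\wh f$ decays quickly, then a translate of $f$ is very close in $L^2(\R^d)$ to a combination of $n$ nearby translates along the same line, and
\item a random arithmetic progression is fairly likely to have a fixed proportion of its terms in a given relatively dense set.
\end{enumerate}
The second observation supplies translates that are controlled by the values of $f$ on the set. The first spreads this control along the line.

\subsection{The uniqueness property for weights}

\begin{defn}
Let $\gamma,\ell>0$. We call a Borel set $E\subset\R^d$ \emph{$(\gamma,\ell)$-relatively dense} when every cube $Q$ of side-length $\ell$ satisfies $m_d(E\cap Q)\geq\gamma$.
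\end{defn}

Paneah \cite{Pan} and Logvinenko and Sereda \cite{LS} showed that such a set carries a fixed share of the $L^2$ norm of each function with spectrum in a given ball. To replace bounded spectrum by decay, take a weight $W:[0,\infty)\to[1,\infty]$ and put
$$\|f\|_W=\Bigl(\int_{\R^d}|\wh f(\xi)|^2\,W(|\xi|)^2\,dm_d(\xi)\Bigr)^{1/2},$$
with the convention $0\cdot\infty=0$.

\begin{defn}[\cite{JM}]
The weight $W$ has the \emph{PLS property} if to each $d\geq1$, $\gamma\in(0,1)$, $\ell>0$ and $C_W>0$ there corresponds a finite constant $C$ such that every $f\in L^2(\R^d)$ with
\begin{equation}\label{decay}
\|f\|_W\leq C_W\|f\|_{L^2(\R^d)}
\end{equation}
satisfies, for all $(\gamma,\ell)$-relatively dense sets $E$,
\begin{equation}\label{pls}
\|f\|_{L^2(\R^d)}\leq C\|f\|_{L^2(E)}.
\end{equation}
\end{defn}

\begin{thm}\label{main}
A non-decreasing weight $W:[0,\infty)\to[1,\infty]$ has the PLS property if and only if
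\begin{equation}\label{logint}
\int_0^\infty\frac{\log W(r)}{1+r^2}\,dr=\infty.
\end{equation}
\end{thm}

Jaye and Mitkovski proved this under the further assumptions that $W(0)=1$, that $W$ is lower semicontinuous and tends to infinity, and that $\log W(r)$ is a convex function of $\log r$ on $[1,\infty)$. They were motivated by an estimate of Bourgain and Dyatlov \cite{BD} for the weights $\exp(r/\log^\delta(e+r))$, $0<\delta<1$.

The proof in \cite{JM} uses convexity to attach a quasi-analytic class to $W$. It sorts cubes into good and bad ones, as in Kovrijkine's work \cite{Kov}, and applies a Sobolev inequality on the good cubes. It then invokes the Remez inequality of Nazarov, Sodin and Volberg \cite{NSV}, or else the Denjoy-Carleman theorem and compactness, and reaches $\R^d$ by induction on the dimension. Recent extensions to manifolds \cite{BP} and to the Dunkl transform \cite{ZD} also go through good cubes or balls and quasi-analytic classes. None of these steps is needed below. In fact we never differentiate $f$, which under our hypotheses need not be smooth.

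The constant in (\ref{pls}) can be computed from $W$, see Proposition \ref{quant}. For the end-point weight it takes the following form.

\begin{prop}\label{endpoint}
Let $W(r)=\exp(\alpha r/\log(e+r))$ with $0<\alpha\leq1$, and let $C_W\geq1$. Then (\ref{decay}) implies (\ref{pls}) with
$$C=\exp\bigl\{(2+\log C_W)^{\exp(C_0/\alpha)}\bigr\},$$
where $C_0$ depends only on $d$, $\gamma$ and $\ell$.
\end{prop}

We add three comments on these results and on the origin of the method.

(1) Proposition \ref{endpoint} has the same dependence on $\alpha$ and $C_W$ as the one-dimensional Proposition 1.4 of \cite{JM}. The bound there is polynomial in $1/\gamma$, and ours is not. We do not revisit the transference theorem of \cite{JM}, which takes the PLS property as a hypothesis.

(2) In one variable, the qualitative fact that (\ref{logint}) prevents a non-zero $f$ with $\|f\|_W<\infty$ from vanishing on a set of positive measure goes back to Beurling. His proof uses harmonic measure and needs no convexity, see \cite[Chapter VII]{Koo}.

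(3) The closest precedent for our iteration is the work of Borichev, Nazarov and Sodin \cite{BNS}, who, following Nadirashvili, spread smallness by repeated polynomial approximation. Interpolating at well separated points is the classical way to prove a rough Remez inequality, and restricting to lines is the classical way to extend it to $\R^d$ \cite{BG}. Telescoping over a geometric sequence of scales is familiar from the Lebeau-Robbiano method, surveyed by Marbach \cite{Mar}, who also proves the band limited theorem without good and bad cubes. Inequalities with an error term, like (\ref{additive}) below, appear in \cite{AM,DS}. Our contribution is to run the interpolation on translates of $f$ in $L^2$, along a random direction, so that a single lemma does the work of both the localization and the quasi-analytic theory.

\section{Two elementary lemmas required for Theorem \ref{main}}

From now on $W:[0,\infty)\to[1,\infty]$ is non-decreasing. For $A>1$ and $n\geq1$, set
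$$R_n(A)=\inf\{r\geq1: W(r)\geq A^n\}\in[1,\infty].$$
The plan is as follows. Interpolation with $n$ nodes moves an estimate for $f$ through a distance comparable to $n/R_n$. It multiplies the estimate by $B^n$, for a constant $B$, and adds an error much smaller than $B^{-n}$. If $n$ is halved at each step, then the errors stay small after all later multiplications. The total distance available is comparable to $\sum_k 2^k/R_{2^k}$, which is infinite exactly when (\ref{logint}) holds.

\begin{lem}\label{series}
For any $A>1$, condition (\ref{logint}) is equivalent to $\sum_{n\geq1}1/R_n(A)=\infty$.
\end{lem}

\begin{proof}
The number of $n\geq1$ with $W(r)\geq A^n$ is $\lfloor\log_AW(r)\rfloor$. Since $W$ is non-decreasing,
$$\int_1^\infty\lfloor\log_AW(r)\rfloor\frac{dr}{r^2}=\sum_{n\geq1}\int_{R_n(A)}^\infty\frac{dr}{r^2}=\sum_{n\geq1}\frac1{R_n(A)}.$$
Removing the integer part changes the left side by at most $1$, and $\int_1^\infty r^{-2}\log W(r)\,dr$ is infinite exactly when (\ref{logint}) holds.
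\end{proof}

\begin{lem}\label{interp}
Let $q\geq2$ and $n\geq1$ be integers, and put $B=6q$ and $R_n=R_n(B^4)$. Suppose that $\eta>0$ and $t\in\R^d$ satisfy $2\pi\eta|t|R_n\leq B^{-4}$. Let $u,u_1,\dots,u_n$ lie in an interval of length at most $qn\eta$, with $|u_i-u_j|\geq\eta$ for $i\neq j$. Then, for every $f\in L^2(\R^d)$ and every Borel set $G\subset\R^d$,
$$\|f(\cdot+ut)\|_{L^2(G)}\leq B^n\max_j\|f(\cdot+u_jt)\|_{L^2(G)}+B^{-3n}\|f\|_W.$$
\end{lem}

\begin{proof}
Order the nodes so that $u_1<\dots<u_n$, and let $c_j=\prod_{i\neq j}\frac{u-u_i}{u_j-u_i}$ be the Lagrange coefficients. As $|u_i-u_j|\geq|i-j|\eta$ and $n^n/n!\leq e^n$,
\begin{equation}\label{coeff}
\sum_j|c_j|\leq\sum_{j=1}^n\frac{(qn)^{n-1}}{(j-1)!\,(n-j)!}=(2q)^{n-1}\frac{n^n}{n!}\leq\frac{B^n}{2}.
\end{equation}
For real $\omega$, put $D(\omega)=e^{iu\omega}-\sum_jc_je^{iu_j\omega}$. By (\ref{coeff}), $|D(\omega)|\leq B^n$. Choose $\theta$ with $e^{i\theta}D(\omega)=|D(\omega)|$. Lagrange's remainder formula for the function $v\mapsto\cos(v\omega+\theta)$ gives the second bound
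$$|D(\omega)|\leq\frac{|\omega|^n}{n!}\prod_j|u-u_j|\leq\frac{(qn\eta|\omega|)^n}{n!}\leq B^n(\eta|\omega|)^n.$$

Now take $\omega=2\pi t\cdot\xi$. If $|\xi|\leq R_n$, then $\eta|\omega|\leq B^{-4}$, so $|D(\omega)|\leq B^{-3n}$. If $|\xi|>R_n$, then $W(|\xi|)\geq B^{4n}$, while $|D(\omega)|\leq B^n$. In both cases $|D(2\pi t\cdot\xi)|\leq B^{-3n}W(|\xi|)$. Plancherel's identity therefore yields
$$\Bigl\|f(\cdot+ut)-\sum_jc_jf(\cdot+u_jt)\Bigr\|_{L^2(\R^d)}\leq B^{-3n}\|f\|_W.$$
The lemma follows from the triangle inequality in $L^2(G)$ and (\ref{coeff}).
\end{proof}

\section{The sufficiency of the divergence condition (\ref{logint})}

Assume (\ref{logint}), and fix $d$, $\gamma$ and $\ell$. Let $q\geq2$ be the least integer with $q\geq2(2\ell)^d/\gamma$, and set
$$B=6q,\qquad R_n=R_n(B^4),\qquad T=[0,2\ell]^d,\qquad c=\frac{1}{4\pi\ell\sqrt d\,B^4}.$$
Each $R_n$ is finite, because $W$ is unbounded. The condition on $\eta$ and $t$ in Lemma \ref{interp} holds whenever $t\in T$ and $\eta\leq c/R_n$.

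Given an integer $n_0\geq1$, define for $k\geq0$
$$n_k=2^kn_0,\qquad h_k=\min\Bigl(\frac14,\frac{c\,n_k}{R_{n_k}}\Bigr),\qquad r_k=1-\sum_{j<k}h_j.$$
Since $n_k/R_{n_k}\geq\sum_{n_k\leq n<n_{k+1}}1/R_n$, Lemma \ref{series} shows that $\sum_kh_k=\infty$. Hence there is a least $K$ with $r_K\leq2h_K$, and
\begin{equation}\label{stop}
r_{k+1}=r_k-h_k>h_k\quad\text{for }0\leq k<K.
\end{equation}
Put $N=n_K$. This number depends only on $W$, $d$, $\gamma$, $\ell$ and $n_0$.

\begin{prop}\label{quant}
For every $(\gamma,\ell)$-relatively dense set $E$ and every $f\in L^2(\R^d)$ with $\|f\|_W<\infty$,
\begin{equation}\label{additive}
\|f\|_{L^2(\R^d)}\leq\sqrt q\,\bigl(B^{3N}\|f\|_{L^2(E)}+B^{-n_0}\|f\|_W\bigr).
\end{equation}
\end{prop}

Sufficiency in Theorem \ref{main} follows at once. Choose $n_0$ with $B^{n_0}\geq2\sqrt q\,C_W$. Under (\ref{decay}), the last term of (\ref{additive}) is absorbed into the left side, and (\ref{pls}) holds with $C=2\sqrt q\,B^{3N}$.

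\begin{proof}
Let $s_j=2h_Kj/(qN)$ for $1\leq j\leq qN$, so that $0<s_j\leq1/2$. For $t\in T$, consider
$$F_t=\{x\in\R^d: x+s_jt\in E\text{ for at least }N\text{ values of }j\}.$$
In the first two steps $t$ is fixed, and we write
$$a_k=\sup_{0\leq u\leq r_k}\|f(\cdot+ut)\|_{L^2(F_t)}\qquad(0\leq k\leq K).$$

\emph{Step 1: short translates.} For each $N$-element set $J\subset\{1,\dots,qN\}$, let $G_J$ be the set of $x$ such that $x+s_jt\in E$ for all $j\in J$. Then $\|f(\cdot+s_jt)\|_{L^2(G_J)}\leq\|f\|_{L^2(E)}$ for $j\in J$. Apply Lemma \ref{interp} on the interval $[0,2h_K]$, with the nodes $s_j$, $j\in J$, and with $\eta=2h_K/(qN)\leq c/R_N$. For $0\leq u\leq r_K\leq 2h_K$ this gives
$$\|f(\cdot+ut)\|_{L^2(G_J)}\leq B^N\|f\|_{L^2(E)}+B^{-3N}\|f\|_W.$$
The set $F_t$ is the union of the sets $G_J$, and there are $\binom{qN}{N}\leq(eq)^N\leq B^N$ of them. Thus
\begin{equation}\label{start}
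a_K\leq B^{2N}\|f\|_{L^2(E)}+B^{-2N}\|f\|_W.
\end{equation}

\emph{Step 2: long translates.} Let $0\leq k<K$ and $r_{k+1}<u\leq r_k$. Put $\eta=h_k/n_k\leq c/R_{n_k}$, and take the nodes $r_{k+1}-j\eta$, $0\leq j<n_k$. By (\ref{stop}) they lie in $[0,r_{k+1}]$. Together with $u$, they lie in an interval of length $2h_k\leq qn_k\eta$. Lemma \ref{interp} with $G=F_t$ now gives
$$a_k\leq B^{n_k}a_{k+1}+B^{-3n_k}\|f\|_W,$$
the values $u\leq r_{k+1}$ being already accounted for by $a_{k+1}$. As $n_{k+1}=2n_k$, this reads
$$B^{n_k}a_k\leq B^{n_{k+1}}a_{k+1}+B^{-2n_k}\|f\|_W.$$
Sum over $k<K$ and use (\ref{start}). Since $B^{-N}+\sum_kB^{-2n_k}\leq1$, we obtain $B^{n_0}a_0\leq B^{3N}\|f\|_{L^2(E)}+\|f\|_W$. Recalling that $r_0=1$, we conclude that
\begin{equation}\label{long}
\|f(\cdot+t)\|_{L^2(F_t)}\leq B^{3N}\|f\|_{L^2(E)}+B^{-n_0}\|f\|_W\quad\text{for all }t\in T.
\end{equation}

\emph{Step 3: averaging.} Choose $t$ uniformly at random in $T$. Fix $y\in\R^d$, and let $X$ be the number of $j$ for which $y-(1-s_j)t\in E$. Then $y-t\in F_t$ exactly when $X\geq N$. Each point $y-(1-s_j)t$ is uniformly distributed in a cube of side-length between $\ell$ and $2\ell$, so it belongs to $E$ with probability at least $\gamma/(2\ell)^d\geq2/q$. Since $X\leq qN$,
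$$2N\leq\mathbb{E}X\leq N+qN\,\mathbb{P}(X\geq N).$$
Hence $\mathbb{P}(y-t\in F_t)\geq1/q$ for every $y$, and by Fubini's theorem
$$\mathbb{E}\,\|f(\cdot+t)\|^2_{L^2(F_t)}=\int_{\R^d}|f(y)|^2\,\mathbb{P}(y-t\in F_t)\,dm_d(y)\geq\frac1q\|f\|^2_{L^2(\R^d)}.$$
Together with (\ref{long}), this proves (\ref{additive}).
\end{proof}

\subsection{The constant for the end-point weight}

We now prove Proposition \ref{endpoint}. All constants here depend only on $d$, $\gamma$ and $\ell$. Put $L=2+\log C_W\geq2$. We may take $n_0\lesssim L$, and it remains to estimate $N$.

If $s=4n(\log B)/\alpha$ and $r=2s\log(e+s)$, then $e+r\leq(e+s)^2$, so $W(r)\geq e^{\alpha s}=B^{4n}$. Thus $R_n\lesssim(n/\alpha)\log(en/\alpha)$. With $\lambda=\log(en_0/\alpha)\geq1$, it follows that $h_k\gtrsim\alpha/(k+\lambda)$. By (\ref{stop}) we have $r_K>0$, whence
$$1>\sum_{k<K}h_k\gtrsim\alpha\log\frac{K+\lambda}{\lambda}.$$
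Since $\lambda\lesssim(\log L)/\alpha$, we find that
$$\log N\leq K+\lambda\leq\lambda e^{C_1/\alpha}\leq e^{C_2/\alpha}\log L.$$
Therefore $2\sqrt q\,B^{3N}\leq\exp\bigl(L^{\exp(C_0/\alpha)}\bigr)$ for a suitable $C_0$. \qed

\section{The necessity of the divergence condition (\ref{logint})}

This direction is the classical infinite product construction, see \cite{In} or \cite{Koo}, a version of which is also used in \cite{JM}. A counterexample with $d=1$ suffices.

Suppose that the integral in (\ref{logint}) is finite, so that $W$ is finite everywhere. Put $b_0=1$ and $b_n=e/R_n(e)$ for $n\geq1$. By Lemma \ref{series}, $S=\sum_nb_n<\infty$. Let $U_0,U_1,\dots$ be independent and uniformly distributed in $[-1,1]$. The random variable $\frac1{2\pi}\sum_nb_nU_n$ has a bounded density $f$, because its first term does. This density vanishes outside $[-S,S]$, and
$$\wh f(\xi)=\prod_{n\geq0}\frac{\sin(b_n\xi)}{b_n\xi},$$
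where a factor with $b_n\xi=0$ is read as $1$.

Let $|\xi|\geq1$ and $p=\lfloor\log W(|\xi|)\rfloor$. For $1\leq n\leq p$ we have $R_n(e)\leq|\xi|$, that is, $b_n|\xi|\geq e$. Every factor has modulus at most $1$, so
$$|\wh f(\xi)|\leq\frac{e^{-p}}{|\xi|}\leq\frac{e}{|\xi|\,W(|\xi|)}.$$
For $|\xi|\leq1$ we have $|\wh f(\xi)|W(|\xi|)\leq W(1)$. Hence $\|f\|_W<\infty$, and since $f\neq0$, (\ref{decay}) holds for some $C_W$. But $f$ vanishes on $\R\setminus[-S,S]$, which is $(\frac12,2S+1)$-relatively dense. So $W$ does not have the PLS property, and the proof of Theorem \ref{main} is complete. \qed

\end{document}
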